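\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A one-page solution to the Gamma question for many-one degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harrison-Trainor proved that every real $p\in[0,1/2]$ is the Gamma value of a many-one degree. We give a short, self-contained proof: take any set with coarse computability bound $0$ and add each natural number to it independently with probability $p$. The verification rests on one variance computation and one counting identity. The same proof shows that every real in $[0,1]$ is the Gamma value of a one-one degree.
\end{abstract}

\maketitle

\section{Introduction}

We identify subsets of $\omega$ with their characteristic functions, and write
\[
a_n(X,Y)=|\{x<n : X(x)=Y(x)\}|
\]
for the number of agreements between $X$ and $Y$ below $n$. The \emph{coarse computability bound} \cite{HJMS} and the \emph{many-one Gamma value} \cite{HT} are
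\[
\gamma(A)=\sup_{R\text{ computable}}\ \liminf_{n\to\infty}\frac{a_n(A,R)}{n},
\qquad
\Gamma_m(A)=\inf_{B\le_m A}\gamma(B).
\]
Here $B\le_m A$ means that $B=f^{-1}(A)$ for some total computable $f\colon\omega\to\omega$. The value $\Gamma_m(A)$ depends only on the many-one degree $\mathbf a$ of $A$, and is also written $\Gamma_m(\mathbf a)$.

\subsection*{Known results}
Andrews, Cai, Diamondstone, Jockusch and Lempp \cite{ACDJL} introduced the analogous quantity for Turing degrees and asked whether it can lie strictly between $0$ and $1/2$. Monin \cite{Monin} showed that it cannot. Values strictly between $1/2$ and $1$ are excluded, for both reducibilities, by a majority-vote argument of Hirschfeldt, Jockusch, McNicholl and Schupp \cite{HJMS}. Harrison-Trainor showed that the range of $\Gamma_m$ is exactly $[0,1/2]\cup\{1\}$ by proving the following.

\begin{theorem}[Harrison-Trainor \cite{HT}]\label{thm:HT}
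For every real $p$ with $0\le p\le 1/2$ there is a many-one degree $\mathbf a$ with $\Gamma_m(\mathbf a)=p$.
\end{theorem}

The only earlier proof that I know of is the original one. It builds a set in stages, alternating blocks of zeros with diagonalizing blocks, and tracks four interdependent size parameters at each stage. It cuts the domain of each reduction into intervals, classifies them at each stage as small, medium or large, and distinguishes cases according to how far the reduction is from being injective on an interval. Each diagonalizing block is found using Hoeffding's tail bound for the hypergeometric distribution. The endpoints $p=0$ and $p=1/2$ are obtained separately from \cite{ACDJL}.

\subsection*{What is new}
We give a proof that needs none of this machinery. It treats all $p\in[0,1/2]$ at once, including the endpoints and noncomputable $p$, and it gives a more precise statement.

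\begin{theorem}\label{thm:main}
Let $0\le p\le 1/2$, and let $Z$ be any set with $\gamma(Z)=0$. Form a random set $S$ by including each natural number independently with probability $p$. Then almost surely $A=Z\cup S$ satisfies $\Gamma_m(A)=\gamma(A)=p$.
\end{theorem}

Section~\ref{sec:proof} contains the complete proof of both theorems and uses no result from the papers cited. From probability it uses only that variances of independent variables add, and that a series of nonnegative random variables with summable expectations converges almost surely.

\section{The proof}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a total computable function $f$, put
\[
F_n=\{y : y\text{ occurs an odd number of times in } f(0),\dots,f(n-1)\}.
\]

\smallskip
\noindent\emph{Step 1. Almost surely, for every total computable $f$,}
\begin{equation}\label{eq:lln}
|S\cap F_n|=p|F_n|+o(n).
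\end{equation}
There are only countably many $f$, so it suffices to treat one. The error $D_n=|S\cap F_n|-p|F_n|$ is the sum of the independent mean-zero variables $S(y)-p$ for $y\in F_n$. Hence $\mathbb E[D_n^2]=p(1-p)|F_n|\le n$, and
\[
\sum_{k\ge1}\mathbb E\Bigl[\bigl(D_{k^2}/k^2\bigr)^2\Bigr]\le\sum_{k\ge1}\frac1{k^2}<\infty .
\]
So almost surely $D_{k^2}/k^2\to0$. Since $F_{n+1}$ and $F_n$ differ only at $f(n)$, we have $|D_{n+1}-D_n|\le1$. Thus $|D_n|/n\le(|D_{k^2}|+2k)/k^2$ whenever $k^2\le n<(k+1)^2$, and \eqref{eq:lln} follows.

Now fix an $S$ satisfying \eqref{eq:lln} for every total computable $f$, and let $A=Z\cup S$.

\smallskip
\noindent\emph{Step 2. $\gamma(A)\le p$.}
For the identity function, \eqref{eq:lln} says that $|S\cap[0,n)|=pn+o(n)$. The sets $A$ and $Z$ agree outside $S$, so for every computable $C$,
\[
a_n(A,C)\le a_n(Z,C)+pn+o(n).
\]
As $\liminf_n a_n(Z,C)/n=0$, we get $\liminf_n a_n(A,C)/n\le p$.

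\smallskip
\noindent\emph{Step 3. $\gamma(B)\ge p$ for every $B\le_m A$.}
Let $B=f^{-1}(A)$ with $f$ total computable. We approximate $B$ by the computable set
\[
R=\{x : f(x)\notin F_x\}.
\]
Along each fibre $f^{-1}(y)$, listed in increasing order, $R$ takes the values $1,0,1,0,\dots$, while $B$ has the constant value $A(y)$. Suppose the fibre has $m$ elements below $n$. If $m$ is even, then $B$ and $R$ agree on exactly $m/2$ of them. If $m$ is odd, that is, if $y\in F_n$, they agree on exactly $(m-1)/2+A(y)$ of them. Summing over $y$ gives
\begin{equation}\label{eq:count}
a_n(B,R)=\tfrac12\bigl(n-|F_n|\bigr)+|A\cap F_n|.
\end{equation}
Since $\frac12\ge p$ and $A\supseteq S$, equations \eqref{eq:count} and \eqref{eq:lln} yield
\[
a_n(B,R)\ \ge\ p\bigl(n-|F_n|\bigr)+|S\cap F_n|\ =\ pn+o(n).
\]
So $\gamma(B)\ge p$.

\smallskip
Steps 2 and 3 together give $p\le\Gamma_m(A)\le\gamma(A)\le p$.
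\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HT}]
It remains to exhibit a set $Z$ with $\gamma(Z)=0$. List the computable sets, noneffectively, as $C_1,C_2,\dots$, with each appearing infinitely often. Let
\[
Z=\bigcup_{k\ge1}\bigl([k!,(k+1)!)\setminus C_k\bigr].
\]
Then $Z$ disagrees with $C_k$ throughout $[k!,(k+1)!)$, so $a_n(Z,C_k)/n\le 1/(k+1)$ for $n=(k+1)!$. Hence $\gamma(Z)=0$.
\end{proof}

\section{A corollary, and sources of the ideas}

Define $\Gamma_1(A)=\inf\{\gamma(B):B\le_1A\}$, where $\le_1$ denotes reducibility by an injective total computable function. Unlike $\Gamma_m$, this function has no gap in its range.

\begin{corollary}
For every $p\in[0,1]$ there is a set $A$ with $\Gamma_1(A)=\gamma(A)=p$.
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:main} uses $p\le1/2$ only in the inequality $\frac12(n-|F_n|)\ge p(n-|F_n|)$. If $f$ is injective, then $|F_n|=n$, so this inequality holds for every $p$.
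\end{proof}

Two ideas in the proof come from Harrison-Trainor \cite{HT}. One is to protect a random proportion of the positions from diagonalization. The other is to make opposite guesses on two inputs with the same image.

The union of a set of density $p$ with a set of coarse computability bound $0$ was used in \cite[Theorem~3.1]{HJMS} to obtain $\gamma(A)=p$, and Step~2 is that argument. The diagonalization giving $Z$ is standard; see \cite[Theorem~2.2]{HJS}. Step~1 follows Rajchman's proof of the strong law of large numbers along the squares; see \cite[\S5.1]{Chung}. For injective $f$, it is the known fact that $S$ almost surely has intrinsic density $p$, which Miller \cite{Miller} credits to Bienvenu.

The simplification comes from two changes to the argument of \cite{HT}. First, the protected set $S$ is chosen once, by independent coin tosses on all of $\omega$, rather than block by block. The estimate \eqref{eq:lln} does not depend on where the elements of $F_n$ lie, so the diagonalization need not be coordinated with the reductions. Indeed, Step~3 applies to every superset of $S$. This removes the padding, the size parameters and the classification of intervals. Second, the guesses alternate along whole fibres, rather than being paired within intervals. This gives the exact identity \eqref{eq:count} on every initial segment, with no case distinction. Its only random term is controlled by \eqref{eq:lln}, for which a variance bound suffices.

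\end{document}
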